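# Equal-area rectangles: a short proof of the functional lifting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malliaris, Melbourne, Roberto and Roysdon proved that an inequality for a generalized sup-convolution holds for all functions once it holds for multiples of indicators. They deduced a Borell–Brascamp–Lieb inequality for rotationally invariant measures. We derive both theorems directly from one elementary observation: if the area under a nonincreasing graph exceeds $c$, then for every large $N$ one can fit $N$ adjacent rectangles of area $c/N$ under it. The proof needs no balancing induction, duality, transport map or differentiation.

## 1. The theorems

Fix weights $t_1,\dots,t_m>0$ with sum $1$. When $m=2$ we write them as $1-t$ and $t$. For $u\in(0,\infty)^m$ let
$$M_\alpha(u)=\Big(\sum_i t_iu_i^\alpha\Big)^{1/\alpha},$$
extended to $\alpha=0,\pm\infty$ by continuity. As in [MMRR], we set $M_\alpha(u)=0$ if some $u_i=0$. Infinite entries are handled by monotone limits.

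Let $(E_1,\mu_1),\dots,(E_m,\mu_m)$ and $(Y,\nu)$ be measure spaces. Let $\mathcal A_i$ be a family of measurable subsets of $E_i$ containing $\emptyset$. Let $\mathcal F_i$ be the class of functions $f:E_i\to[0,\infty)$ with $\{f\ge r\}\in\mathcal A_i$ for all $r>0$. A *block* is a tuple $(a_1\mathbf 1_{A_1},\dots,a_m\mathbf 1_{A_m})$ with $a_i>0$ and $A_i\in\mathcal A_i$.

A *generalized sup-convolution* assigns to each $f\in\mathcal F_1\times\dots\times\mathcal F_m$ a function $\square f:Y\to[0,\infty]$, subject to three axioms.

- **(S1)** If $f_i\le g_i$ for all $i$, then $\square f\le\square g$.
- **(S2)** If each $f_i$ attains its maximum at every point where $g_i>0$, then $\square(f+g)\ge\square f+\square g$.
- **(S3)** If $b$ is a block, then $\square b$ is measurable.

The lower integral $\nu_*(\varphi)$ is the supremum of $\int\psi\,d\nu$ over measurable $\psi$ with $0\le\psi\le\varphi$. The central result of [MMRR] is the following.

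**Theorem A** ([MMRR, Theorem 2.4]). *Let $\square$ be a generalized sup-convolution, $\alpha\in[-\infty,\infty]$ and $p_1,\dots,p_m\in[1,\infty)$. The inequality*
$$\nu_*(\square f)\ge M_\alpha\big(\|f_1\|_{p_1},\dots,\|f_m\|_{p_m}\big)\tag{1}$$
*holds for all $f$ with $f_i\in\mathcal F_i\cap L^{p_i}(\mu_i)$ if and only if it holds for all blocks in this class.*

In [MMRR] the spaces are Polish, the sets are analytic and $\alpha\le1$. We do not need these restrictions.

The principal application concerns *unimodal* functions on $\mathbb R^n$. These are the functions for which every set $\{f\ge r\}$ is a convex body, empty, or all of $\mathbb R^n$.

**Theorem B** ([MMRR, Theorem 1.1]). *Let $d\mu=e^{-w(|x|)}dx$ on $\mathbb R^n$, where $w:[0,\infty)\to(-\infty,\infty]$ is increasing and $s\mapsto w(e^s)$ is convex. Let $t\in(0,1)$, $\alpha\ge-1/n$ and $\beta=\alpha/(1+n\alpha)$. Suppose that $f,g\ge0$ are even and unimodal, that $h\ge0$ is Borel, and that*
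$$h((1-t)x+ty)\ge M_\alpha(f(x),g(y))\qquad\text{for all }x,y\in\mathbb R^n.$$
*Then*
$$\int h\,d\mu\ge M_\beta\Big(\int f\,d\mu,\int g\,d\mu\Big).\tag{2}$$
*Moreover, this statement is equivalent to*
$$\mu((1-t)K+tL)\ge M_{1/n}(\mu(K),\mu(L))\quad\text{for all symmetric convex bodies }K,L.\tag{3}$$

For these measures, (3) is a theorem of Cordero-Erausquin and Rotem [CR]. We take it as the geometric input to Theorem B, exactly as [MMRR] does. Otherwise the proofs of Theorems A and B use only basic integration theory and the inequalities of Hölder and Minkowski.

## 2. Earlier proofs, and what is new

**Slicing and balancing.** The proof of Theorem A in [MMRR] adapts an idea of Hadwiger and Ohmann [HO]. It reduces to step functions and inducts on their total number of values. At each step one function is cut, and the intermediate value theorem supplies cuts of the others in the same proportion. A second argument, by duality and a change of measures, handles $p_i>1$. Theorem B then requires checking (S1)–(S3) for a concrete operation. Special cases of Theorem B were obtained by other methods in [AL] and [CEE].

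**Transport of heights.** The shortest direct proof I know of statements like Theorem B is van Hintum's [vH, §1.3]. The method also appears in [FHT] and [MR], and one-dimensional mass matching goes back at least to [HM]. Let $F,G$ be the distribution functions of $f,g$, normalized to have equal integrals. One defines $T$ by $\int_0^rF=\int_0^{T(r)}G$, and needs $T$ to be locally absolutely continuous with $T'=F/(G\circ T)$ almost everywhere. One then bounds the derivative of $M_{-1/n}(r,T(r))$ and changes variables. This argument starts from an inclusion of level sets, so as it stands it does not give the axiomatic Theorem A.

**Reduction to dimension one.** One can also apply a one-dimensional functional inequality to the distribution functions, as Ball did for the Prékopa–Leindler inequality (see [BB, §4]). The work then lies in that one-dimensional inequality. Cordero-Erausquin's note [CE] reviews old and new ways to pass from sets to functions. I know that note only from its opening and from the account in [vH], so the comparison here is with the arguments just described.

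**What is new.** The contribution is the proof through the lemma of §3. It keeps the classical idea of comparing layers of equal relative mass, but it never solves for a matching. Each function is cut separately, and the cuts share only an integer $N$. As a result:

- An integer part replaces both the balancing induction and the transport map with its regularity and change of variables.
- Only a lower bound on each layer is needed, so all exponents $p_i$ are treated at once, without duality.
- One lemma gives both theorems. The proof of Theorem B needs no verification of axioms, and no truncation of non-integrable functions.

The rounding is modelled on the textbook deduction of weighted mean inequalities from unweighted ones by repeating terms [HLP, Chapter II]. The complete proofs are in §§3–5. Section 6 records by-products, including a sharp strengthening of Theorem A.

## 3. The lemma

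**Lemma.** *Let $F:(0,\infty)\to[0,\infty]$ be nonincreasing, and let $0<c<\int_0^\infty F$. For every sufficiently large $N$ there are $0=r_0<r_1<\dots<r_N$ with*
$$(r_k-r_{k-1})\,F(r_k)\ge c/N\qquad(1\le k\le N).$$

*Proof.* If $F(r)=\infty$ for some $r$, take $r_k=kr/N$. Otherwise choose a lower Riemann sum exceeding $c$, that is, points $0=x_0<\dots<x_\ell$ with
$$w_j:=(x_j-x_{j-1})F(x_j)>0,\qquad W:=w_1+\dots+w_\ell>c.$$
For large $N$, the integers $n_j=\lfloor Nw_j/c\rfloor$ are positive and $\sum_jn_j\ge NW/c-\ell\ge N$. Cut $[x_{j-1},x_j]$ into $n_j$ equal parts. Each part $[r,r']$ satisfies $(r'-r)F(r')\ge w_j/n_j\ge c/N$. Keep the first $N$ parts from the left. ∎

## 4. Proof of Theorem A

Only the "if" direction needs proof. We may assume that all the norms are positive. Fix $0<c_i<\|f_i\|_{p_i}$ and put $F_i(r)=\|\mathbf 1_{\{f_i\ge r\}}\|_{p_i}$. Since $f_i=\int_0^\infty\mathbf 1_{\{f_i\ge r\}}\,dr$, Minkowski's inequality on the $\sigma$-finite set $\{f_i>0\}$ gives
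$$\int_0^\infty F_i\ge\|f_i\|_{p_i}>c_i.$$

Apply the lemma to each $F_i$ with the same large $N$. We obtain levels $r_{i,k}$ and blocks $b^1,\dots,b^N$ with
$$b_i^k=(r_{i,k}-r_{i,k-1})\mathbf 1_{\{f_i\ge r_{i,k}\}},\qquad \|b_i^k\|_{p_i}\ge c_i/N.$$
The partial sum $b_i^1+\dots+b_i^k$ is $f_i$ rounded down to the grid $\{r_{i,0},\dots,r_{i,k}\}$. Hence it lies in $\mathcal F_i$, is at most $f_i$, and takes its maximum value $r_{i,k}$ wherever $b_i^{k+1}>0$. By (S1) and repeated use of (S2),
$$\square f\ge\square(b^1+\dots+b^N)\ge\square b^1+\dots+\square b^N.$$
The right side is measurable by (S3). Integrating and applying (1) to each block gives
$$\nu_*(\square f)\ge N\,M_\alpha(c_1/N,\dots,c_m/N)=M_\alpha(c_1,\dots,c_m).$$
Let $c_i\uparrow\|f_i\|_{p_i}$. ∎

## 5. Proof of Theorem B

This section does not use §4. Let $0\le\kappa<\infty$, $\alpha\in[-\kappa,\infty]$ and $\beta=\alpha\kappa/(\alpha+\kappa)$. As usual, $\beta=0$ if $\kappa=0$, $\beta=-\infty$ if $\alpha=-\kappa<0$, and $\beta=\kappa$ if $\alpha=\infty$. Theorem B corresponds to $\kappa=1/n$.

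For positive numbers, the inequalities of Hölder and Minkowski [HLP, Chapter II] give
$$M_\alpha(ar,bs)\ge M_\beta(a,b)\,M_{-\kappa}(r,s),\tag{4}$$
$$M_{-\kappa}(r+r',s+s')\ge M_{-\kappa}(r,s)+M_{-\kappa}(r',s').\tag{5}$$
Here (4) is the usual inequality $M_\alpha(u)M_\kappa(v)\ge M_\beta(u_1v_1,u_2v_2)$, with $u=(ar,bs)$ and $v=(1/r,1/s)$.

The next statement is a one-dimensional inequality of the type studied by Borell [Bo]. We prove it by turning $N$ rectangles under $F$ and $N$ rectangles under $G$ into $N$ rectangles under $H$.

**Proposition.** *Let $F,G,H:(0,\infty)\to[0,\infty]$ be nonincreasing, with*
$$H(M_\alpha(r,s))\ge M_\kappa(F(r),G(s))\qquad\text{for all }r,s>0.\tag{6}$$
*Then $\int_0^\infty H\ge M_\beta\big(\int_0^\infty F,\int_0^\infty G\big)$.*

*Proof.* We may assume that $\int F$ and $\int G$ are positive. Fix $0<a<\int F$ and $0<b<\int G$, and write $\Delta r_k=r_k-r_{k-1}$. Apply the lemma to $F(a\,\cdot)$ and $G(b\,\cdot)$, with $c=1$ and the same $N$. This gives levels $r_k,s_k$ with
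$$F(ar_k)\ge\frac1{N\Delta r_k},\qquad G(bs_k)\ge\frac1{N\Delta s_k}.$$
Put $\lambda=M_\beta(a,b)$ and $q_k=M_{-\kappa}(r_k,s_k)$, so that $0=q_0<\dots<q_N$. Using (4), (6) and (5) in turn,
$$H(\lambda q_k)\ge H\big(M_\alpha(ar_k,bs_k)\big)\ge M_\kappa\Big(\frac1{N\Delta r_k},\frac1{N\Delta s_k}\Big)=\frac1{N\,M_{-\kappa}(\Delta r_k,\Delta s_k)}\ge\frac1{N\Delta q_k}.$$
Therefore $\int H\ge\sum_{k=1}^N\lambda\,\Delta q_k\,H(\lambda q_k)\ge\lambda$. Let $a\uparrow\int F$ and $b\uparrow\int G$. ∎

*Proof that (3) implies (2).* Let $F(r)=\mu\{f\ge r\}$, and define $G,H$ from $g,h$ in the same way. Then $\int_0^\infty F=\int f\,d\mu$, and likewise for $G$ and $H$. The hypothesis on $h$ gives
$$\{h\ge M_\alpha(r,s)\}\supseteq(1-t)\{f\ge r\}+t\{g\ge s\}.$$
So (6) holds with $\kappa=1/n$. Indeed, it follows from (3) if both sets on the right are convex bodies, and it is trivial if one of them is empty or $\mathbb R^n$. The proposition gives (2). ∎

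*Proof that (2) implies (3).* We may assume $\mu\ne0$, so that $\mu(K)$ and $\mu(L)$ are positive and finite. Put $S=(1-t)\mu(K)^{1/n}+t\mu(L)^{1/n}$. For any one admissible finite $\alpha\neq0$, for instance $\alpha=-1/n$, take
$$f=\mu(K)^{1/(n\alpha)}\mathbf 1_K,\qquad g=\mu(L)^{1/(n\alpha)}\mathbf 1_L,\qquad h=S^{1/\alpha}\mathbf 1_{(1-t)K+tL}.$$
Then (2) reads $S^{1/\alpha}\mu((1-t)K+tL)\ge S^{n+1/\alpha}$, which is (3). ∎

*The convention on zeros.* For $\alpha>0$ one could read the means in Theorem B literally, without setting them to $0$ when an entry vanishes. The hypothesis then becomes stronger. The conclusion changes only when an integral, say $\int g\,d\mu$, is zero. In that case, taking $y=x$ gives $h\ge(1-t)^{1/\alpha}f\ge(1-t)^{1/\beta}f$, so the literal conclusion also holds.

## 6. By-products

### 6.1. The sharp form of Theorem A

The proof in §4 needs only $c_i<\int F_i$. It therefore shows that (1) for blocks implies
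$$\nu_*(\square f)\ge M_\alpha\big(\Lambda_1(f_1),\dots,\Lambda_m(f_m)\big),\qquad \Lambda_i(f_i)=\int_0^\infty\mu_i\{f_i\ge r\}^{1/p_i}\,dr.\tag{7}$$
Thus the $L^{p_i}$ norms can be replaced by the larger Lorentz $L^{p_i,1}$ norms.

For $\alpha\le1$, no better bound follows from the hypotheses. To see this, let $Y$ be a single point of mass $1$, and define $\square f$ to be the right side of (7). Axioms (S1) and (S3) are clear, and (1) is an equality on blocks.

To check (S2), let $f_i,g_i$ be as in that axiom, with $g_i\ne0$. The set $\{f_i+g_i\ge r\}$ equals $\{f_i\ge r\}$ for $r\le\max f_i$, and equals $\{g_i\ge r-\max f_i\}$ for larger $r$. Hence $\Lambda_i(f_i+g_i)=\Lambda_i(f_i)+\Lambda_i(g_i)$. Now (S2) follows from the superadditivity of $M_\alpha$ for $\alpha\le1$.

### 6.2. The log-Prékopa–Leindler equivalence

We recover [MMRR, Theorem 1.3]. For symmetric convex bodies with support functions $h_K,h_L$, let
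$$K^{1-t}L^t=\{x:\langle x,\theta\rangle\le h_K(\theta)^{1-t}h_L(\theta)^t\text{ for all unit vectors }\theta\}.$$
Assume that $|K^{1-t}L^t|\ge|K|^{1-t}|L|^t$ for all such $K,L$. Let $f,g,h\ge0$ be integrable, with $f,g$ even and unimodal. Suppose that $h\ge r^{1-t}s^t$ on $\{f\ge r\}^{1-t}\{g\ge s\}^t$ whenever $r$ and $s$ are positive values of $f$ and $g$ respectively.

For such $r,s$, the Lebesgue distribution functions satisfy (6) with $\alpha=\kappa=0$. For arbitrary $r>0$, a nonempty set $\{f\ge r\}$ is the union of a nondecreasing sequence of sets $\{f\ge r_j\}$, where each $r_j\ge r$ is a value of $f$. The same is true for $g$. By continuity of measure and monotonicity of $H$, (6) therefore holds for all $r,s>0$. The proposition gives
$$\int h\ge\Big(\int f\Big)^{1-t}\Big(\int g\Big)^t.$$
The converse follows by taking the indicators of $K$, $L$ and $K^{1-t}L^t$.

### 6.3. Nilpotent groups

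Let $\mu$ be a Haar measure on a simply connected nilpotent Lie group of dimension $d$. By [T] or [P], nonempty compact sets satisfy $\mu(AB)^{1/d}\ge\mu(A)^{1/d}+\mu(B)^{1/d}$.

Let $\alpha\ge-1/d$, and let $f,g,h\ge0$ be measurable with $h(xy)\ge M_\alpha(f(x),g(y))$ for all $x,y$. Then $\{h\ge M_\alpha(r,s)\}$ contains $AB$ for all compact $A\subseteq\{f\ge r\}$ and $B\subseteq\{g\ge s\}$. By inner regularity, (6) holds with $\kappa=1/d$ for
$$F(r)=\frac{\mu\{f\ge r\}}{(1-t)^d},\qquad G(s)=\frac{\mu\{g\ge s\}}{t^d},\qquad H(q)=\mu\{h\ge q\}.$$
The proposition gives
$$\int h\,d\mu\ge M_{\alpha/(1+d\alpha)}\left(\frac{\int f\,d\mu}{(1-t)^d},\frac{\int g\,d\mu}{t^d}\right).$$
This is [MMRR, Theorem 1.4] without its restriction $\alpha\le1$.

## References

- **[AL]** G. Aishwarya and D. Li, *Entropic and functional forms of the dimensional Brunn–Minkowski inequality in Gauss space*, arXiv:2504.03114.
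- **[BB]** K. M. Ball and K. J. Böröczky, *Stability of some versions of the Prékopa–Leindler inequality*, arXiv:0909.3742.
- **[Bo]** C. Borell, *Convex set functions in $d$-space*, Period. Math. Hungar. 6 (1975), 111–136.
- **[CE]** D. Cordero-Erausquin, *On the equivalence between geometric and functional versions of Brunn–Minkowski inequalities*, note on the author's web page, 2025.
- **[CEE]** D. Cordero-Erausquin and A. Eskenazis, *Concavity principles for weighted marginals*, arXiv:2506.16941.
- **[CR]** D. Cordero-Erausquin and L. Rotem, *Improved log-concavity for rotationally invariant measures of symmetric convex sets*, Ann. Probab. 51 (2023), 987–1003.
- **[FHT]** A. Figalli, P. van Hintum and M. Tiba, *Sharp quantitative stability for the Prékopa–Leindler and Borell–Brascamp–Lieb inequalities*, arXiv:2501.04656.
- **[HLP]** G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.
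- **[HM]** R. Henstock and A. M. Macbeath, *On the measure of sum-sets. I*, Proc. London Math. Soc. (3) 3 (1953), 182–194.
- **[HO]** H. Hadwiger and D. Ohmann, *Brunn–Minkowskischer Satz und Isoperimetrie*, Math. Z. 66 (1956), 1–8.
- **[MMRR]** A. Malliaris, J. Melbourne, C. Roberto and M. Roysdon, *Functional liftings of restricted geometric inequalities*, arXiv:2508.15247.
- **[MR]** J. M. Machado and J. P. G. Ramos, *A height transportation approach to the quantitative Prékopa–Leindler inequality*, arXiv:2611.03295.
- **[P]** J. Pozuelo, *A direct proof of the Brunn–Minkowski inequality in nilpotent Lie groups*, J. Math. Anal. Appl. 515 (2022).
- **[T]** T. Tao, *The Brunn–Minkowski inequality for nilpotent groups*, blog post, 2011.
- **[vH]** P. van Hintum, *From Brunn–Minkowski to Prékopa–Leindler and Borell–Brascamp–Lieb: discrete inequalities*, arXiv:2511.04806.
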